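\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Ric{\operatorname{Ric}}
\def\Tr{\operatorname{Tr}}
\def\R{\mathbb{R}}
\def\div{\operatorname{div}}

\title[Rigidity of the spacetime positive mass theorem]{A short proof of rigidity for the spacetime positive mass theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hirsch and Zhang proved that a three-dimensional asymptotically flat initial data set with $\mu\ge|J|$ and $E=|P|$ is a slice of Minkowski spacetime, assuming of the densities $\mu$ and $J$ no decay beyond integrability.
We give a shorter proof of this theorem.
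Witten's formula and the Ricci identity show that one row of the Einstein tensor of the slice decays as fast as the quadratic error terms.
The divergence theorem on a slab then gives $E=0$.
\end{abstract}

\maketitle

\section{Introduction}

In general relativity, the state of an isolated system at one instant is described by an asymptotically flat initial data set $(M,g,k)$.
Here $(M,g)$ is a connected, complete Riemannian 3-manifold without boundary and $k$ is a symmetric two-tensor.
The only regularity we need is $g\in C^2$ and $k\in C^1$.

\medskip

Asymptotic flatness means that outside a compact set, $M$ consists of finitely many ends, each carrying coordinates $x\in\R^3\setminus B_1$ in which
\begin{equation}\label{decay}
|g-\delta|+r|\partial g|+r^2|\partial^2g|+r|k|+r^2|\partial k|=O(r^{-\tau}),\qquad r=|x|,
\end{equation}
with $\tau>\frac12$, and that the energy and momentum densities
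\begin{equation}\label{constraints}
\mu=\tfrac12\left(R+(\Tr k)^2-|k|^2\right),\qquad J=\div k-d\Tr k
\end{equation}
belong to $L^1(M)$.
We write $R$ for the scalar curvature of $g$.
One end is distinguished throughout, and its ADM energy and momentum are
\begin{align}
E&=\frac1{16\pi}\lim_{r\to\infty}\int_{S_r}(g_{ij,i}-g_{ii,j})\nu^j\,dA,\label{energy}\\
P_i&=\frac1{8\pi}\lim_{r\to\infty}\int_{S_r}(k_{ij}-(\Tr k)g_{ij})\nu^j\,dA,
\end{align}
where $\nu$ is the outward normal of the coordinate sphere $S_r$, and repeated indices are summed.

\medskip

These quantities obey the positive mass theorem:

\begin{theorem}
If an asymptotically flat initial data set satisfies the dominant energy condition (DEC) $\mu\ge|J|$, then $E\ge|P|$.
\end{theorem}

The theorem goes back to Schoen--Yau \cite{SY} and Witten \cite{Witten}.
See \cite{PT,EHLS,HKK} for later proofs and \cite{Lee} for a textbook account.

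\medskip

The difficulty in the case of equality is to exclude $E=|P|>0$.
After work of Ashtekar--Horowitz \cite{AshtekarHorowitz} and Yip \cite{Yip}, this was done by Beig--Chru\'sciel \cite{BC}, Chru\'sciel--Maerten \cite{CM} and Huang--Lee \cite{HL}.
Their arguments rest on asymptotic expansions, and in dimension three their hypotheses include $\mu,J=O(r^{-3-\epsilon})$.
Hirsch--Zhang \cite{HZ} removed the extra hypotheses.
Starting from the results of \cite{HKK}, they foliate $M$ by flat level sets of a spacetime harmonic function, express the remaining curvature as the Hessian of a function on each leaf, and apply Liouville's theorem.

\medskip

Subsequent work treats all dimensions.
Hirsch--Zhang \cite{HZ2}, using spinors, and Hirsch--Huang \cite{HH}, using causal Killing fields, embed data with $E=|P|$ into a pp-wave spacetime; see also \cite{HKLZ}.
On this route the three-dimensional statement is obtained by first constructing the wave and then showing that it is trivial.

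\medskip

The purpose of this note is to give a direct proof of the main theorem of \cite{HZ}:

\begin{theorem}\label{T:main}
Let $(M,g,k)$ be an asymptotically flat initial data set for which the DEC holds and $E=|P|$.
Then $E=|P|=0$, and $(M,g)$ embeds isometrically into Minkowski spacetime $\R^{3,1}$ as an entire spacelike graph with second fundamental form $k$.
\end{theorem}

Witten's formula supplies a vector field which tends to a constant unit vector, say $\partial_3$.
From there, two short steps lead to $E=0$.
Let $G=\Ric-\frac12Rg$ be the Einstein tensor of $g$.
In Lemma \ref{L:row} we commute two derivatives of the vector field and find $G_{i3}=O(r^{-2-2\tau})$.
The densities $\mu$ and $J$ cancel exactly in this computation, so their rate of decay plays no role.
In Lemma \ref{L:slab} we compute $E$ from the flux of $x^iG_{ij}$ through two distant planes $x^3=\pm L$.
This flux involves only $G_{i3}$, and therefore tends to zero.
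We are left with the classical case $E=0$.
The argument needs no level sets, no prior knowledge of the topology of $M$, no adapted coordinates or asymptotic expansions, and no Killing development.

\medskip

The tools are known.
The passage from a parallel spinor to a vector field is taken from \cite{BC,CM}, and the curvature identity in Lemma \ref{L:row} is a contraction of one in \cite[Section 3]{CM}.
That $E$ is a flux of $x^iG_{ij}$ through large spheres goes back to Ashtekar--Hansen \cite{AshtekarHansen}; see Miao--Tam \cite{MT} and, for the derivation from the Bianchi identity, Herzlich \cite{Herzlich}.
The closest precedent for our argument is the proof of \cite[Theorem 3.4]{BC}, revisited in \cite{CM,HL}.
It also integrates over distant planes orthogonal to $P$, but does so after an expansion in harmonic coordinates, which is where it uses the extra decay.
Our contribution is the observation that the estimate for $G_{i3}$ alone forces $E=0$.

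\medskip

For completeness, the appendices contain proofs of the two classical inputs, the case $E=0$ and Witten's formula, under exactly the hypotheses above.

\section{Preliminaries}\label{S:prelim}

In this section $M$ is orientable, and hence spin.
Let $\mathcal S$ be the spacetime spinor bundle, that is, the sum of two copies of the spinor bundle of $(M,g)$.
We denote its Riemannian connection by $\nabla$ and the real part of its Hermitian product by $\langle\cdot,\cdot\rangle$.
For an orthonormal frame $e_1,e_2,e_3$, let $\sigma_i$ be Clifford multiplication by $e_ie_0$, so that $\sigma_i(\phi_1,\phi_2)=(e_i\phi_2,-e_i\phi_1)$.
These endomorphisms form a parallel tensor and satisfy
\begin{equation}\label{clifford}
\sigma_i^*=\sigma_i,\qquad \sigma_i\sigma_j+\sigma_j\sigma_i=2\delta_{ij}.
\end{equation}
Given a spinor field $\psi$, we put
\begin{equation}\label{NX}
\hat\nabla_i\psi=\nabla_i\psi+\tfrac12k_{ij}\sigma_j\psi,\qquad N=|\psi|^2,\qquad X_i=\langle\sigma_i\psi,\psi\rangle.
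\end{equation}
Since $v_i\sigma_i$ is an isometry for each unit vector $v$, we have $|X|\le N$.
On the distinguished end we trivialize $\mathcal S$ by means of the frame $e_i=(g^{-1/2})_{ij}\partial_j$.
Then the $\sigma_i$ are constant matrices and the connection coefficients are $O(r^{-1-\tau})$.

\medskip

Witten's proof of $E\ge|P|$ consists of the following formula \cite{Witten,PT}; see \cite[Chapter 8]{Lee} or Appendix \ref{A:Witten}.

\begin{theorem}\label{T:Witten}
Assume the DEC.
For each constant spinor $\psi_\infty$ there is a spinor field $\psi\in W^{1,2}_{loc}(M)$ such that $r^{-1}(\psi-\psi_\infty)$ is square integrable on the distinguished end and
\begin{equation}\label{Witten}
4\pi\langle(E+P_i\sigma_i)\psi_\infty,\psi_\infty\rangle
=\int_M\left(|\hat\nabla\psi|^2+\tfrac12\mu N+\tfrac12\langle J,X\rangle\right).
\end{equation}
\end{theorem}

We use spinors only through the next consequence of this formula.

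\begin{corollary}\label{C:NX}
Assume the DEC, and let $\xi\in\R^3$ be a unit vector with $E+\langle P,\xi\rangle=0$.
Then $M$ carries a function $N$ and a vector field $X$, both of class $C^2$, such that
\begin{gather}
\nabla_iX_j=-Nk_{ij},\qquad \nabla_iN=-k_{ij}X_j,\label{parallel}\\
NJ+\mu X=0,\label{cancel}
\end{gather}
and $(N,X)=(1,\xi)+O(r^{-\tau})$ on the distinguished end.
\end{corollary}

\begin{proof}
By \eqref{clifford}, $\xi_i\sigma_i$ is a trace-free involution, so it fixes a unit spinor $\psi_\infty$.
The vector with components $\langle\sigma_i\psi_\infty,\psi_\infty\rangle$ has length at most one and inner product one with $\xi$, so it equals $\xi$.
Thus the left side of \eqref{Witten} is zero.
The DEC gives $\mu N+\langle J,X\rangle\ge0$, and therefore
\[
\hat\nabla\psi=0,\qquad \langle J,X\rangle=-\mu N.
\]
Locally the first equation reads $\partial\psi=A\psi$ with $A\in C^1$, so $\psi\in C^2$ by Sobolev embedding and iteration.
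Now \eqref{parallel} follows from
\begin{align*}
\nabla_iX_j&=2\langle\sigma_j\nabla_i\psi,\psi\rangle=-k_{il}\langle\sigma_j\sigma_l\psi,\psi\rangle=-Nk_{ij},\\
\nabla_iN&=2\langle\nabla_i\psi,\psi\rangle=-k_{ij}X_j,
\end{align*}
and \eqref{cancel} follows from
\[
|NJ+\mu X|^2=N^2(|J|^2-\mu^2)+\mu^2(|X|^2-N^2)\le0.
\]

On the distinguished end we have $|\partial\psi|\le Cr^{-1-\tau}|\psi|$.
Gr\"onwall's inequality along rays shows that $\psi$ is bounded, so $\partial\psi=O(r^{-1-\tau})$.
Summing the oscillation of $\psi$ over dyadic annuli, we see that $\psi$ is a constant plus $O(r^{-\tau})$.
This constant is $\psi_\infty$, because $r^{-1}$ is not square integrable.
The asymptotics of $N$ and $X$ follow.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:main}

We reduce the theorem to the following classical statement, cf. \cite{Witten,BC}, which is derived from Corollary \ref{C:NX} in Appendix \ref{A:zero}.

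\begin{proposition}\label{P:zero}
Suppose that $M$ is orientable, the DEC holds, and $E=|P|=0$.
Then $M$ has only one end, and $(M,g)$ embeds isometrically into $\R^{3,1}$ as an entire spacelike graph with second fundamental form $k$.
\end{proposition}

Condition \eqref{decay} gives $G=O(r^{-2-\tau})$.
The first lemma improves this in one direction.

\begin{lemma}\label{L:row}
In the situation of Corollary \ref{C:NX}, we have $G(\xi,\cdot)=O(r^{-2-2\tau})$ on the distinguished end.
\end{lemma}

\begin{proof}
The Ricci identity and \eqref{parallel} give, in an orthonormal frame,
\begin{align*}
\Ric_{ij}X_i&=\nabla_i\nabla_jX_i-\nabla_j\nabla_iX_i\\
&=-\nabla_i(Nk_{ij})+\nabla_j(N\Tr k)\\
&=-NJ_j+k_{ij}k_{il}X_l-(\Tr k)k_{jl}X_l.
\end{align*}
Since $\frac12R=\mu+O(|k|^2)$, equation \eqref{cancel} yields
\[
G(X,\cdot)=-(NJ+\mu X)+O(|k|^2|X|)=O(r^{-2-2\tau}).
\]
Finally, $G(X-\xi,\cdot)=O(r^{-2-2\tau})$ because $X-\xi=O(r^{-\tau})$.
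\end{proof}

The second lemma concerns only the metric on the end, and requires no energy condition.

\begin{lemma}\label{L:slab}
Let $g$ be a metric on $\R^3\setminus B_1$ which decays as in \eqref{decay} and has integrable scalar curvature.
If $G(\xi,\cdot)=O(r^{-2-2\tau})$ for a constant unit vector $\xi$, then $E=0$.
\end{lemma}

\begin{proof}
Rotate the coordinates so that $\xi=\partial_3$.
In this proof all components, derivatives and integrals are Euclidean.
Let $h$ be a symmetric $C^2$ tensor on $\R^3$ which equals $g-\delta$ for large $r$, and set
\begin{align*}
\rho&=h_{ij,ij}-h_{ii,jj},\\
T_{ij}&=\rho\,\delta_{ij}+h_{ij,ll}+h_{ll,ij}-h_{il,lj}-h_{jl,li}.
\end{align*}
These are the linearizations of $R$ and $-2G_{ij}$, from which they differ by $O(|h||\partial^2h|+|\partial h|^2)=O(r^{-2-2\tau})$.
Hence
\begin{equation}\label{T decay}
T_{ij}=O(r^{-2-\tau}),\qquad T_{i3}=O(r^{-2-2\tau}).
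\end{equation}
As $2+2\tau>3$, we also have $\rho\in L^1(\R^3)$, and \eqref{energy} becomes $16\pi E=\int_{\R^3}\rho$.

For smooth $h$ one reads off $T_{ii}=\rho$ and $T_{ij,j}=0$, so that $\partial_j(x^iT_{ij})=\rho$.
On the cylinder $Z=\{|x^3|\le L,\ (x^1)^2+(x^2)^2\le s^2\}$ this gives
\begin{equation}\label{divergence}
\int_Z\rho=\int_{\partial Z}x^iT_{ij}\nu^j\,dA.
\end{equation}
Only two derivatives of $h$ occur in \eqref{divergence}, so it holds for $h\in C^2$ by approximation.

Fix a large $L$ and let $s\to\infty$.
The side of $Z$ has area $4\pi Ls$, and the integrand there is $O(s^{-1-\tau})$ by \eqref{T decay}.
Its contribution therefore tends to zero.
On the top and bottom the integrand is $\pm x^iT_{i3}=O(r^{-1-2\tau})$.
Consequently, with $C$ independent of $L$,
\[
\left|\int_{\{|x^3|\le L\}}\rho\,\right|
\le C\int_{\R^2}\frac{dy}{(L^2+|y|^2)^{\frac12+\tau}}
=\frac{2\pi C}{2\tau-1}\,L^{1-2\tau}.
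\]
Since $\tau>\frac12$, letting $L\to\infty$ gives $E=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Suppose first that $M$ is orientable.
As $E=|P|$, there is a unit vector $\xi$ with $E+\langle P,\xi\rangle=0$.
The scalar curvature $R=2\mu+O(|k|^2)$ is integrable, so Lemmas \ref{L:row} and \ref{L:slab} give $E=0$.
Hence $P=0$, and Proposition \ref{P:zero} provides the embedding and shows that $M$ has one end.

If $M$ were not orientable, its orientation cover would be connected and would contain two copies of each end, the ends being simply connected.
This cover would satisfy the hypotheses of the theorem, contradicting what we have just proved.
\end{proof}

\begin{remark}
In dimension $n$, where $\tau>\frac{n-2}2$, the top and bottom of $Z$ contribute $O(L^{n-2-2\tau})$ and the side contributes $O(Ls^{n-3-\tau})$.
Lemma \ref{L:slab} thus remains valid if also $\tau>n-3$, which is the decay rate assumed in \cite{CM}.
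Some such restriction is necessary for $n\ge5$, by the examples in \cite{HZ2}.
\end{remark}

\appendix

\section{The case of vanishing energy}\label{A:zero}

As in \cite{HKK}, we write down the coordinate functions of the embedding.

\begin{proof}[Proof of Proposition \ref{P:zero}]
Corollary \ref{C:NX} now applies to every unit vector $\xi$, and the vectors $(1,\xi)$ span $\R^4$.
Taking linear combinations, we obtain solutions $(N^a,X^a)$, $a=0,1,2,3$, of \eqref{parallel} whose limits on the distinguished end are $(-1,0)$, $(0,\partial_1)$, $(0,\partial_2)$, $(0,\partial_3)$.
By \eqref{parallel}, the functions $\langle X^a,X^b\rangle-N^aN^b$ are constant, so they equal $\eta^{ab}$, where $\eta=\operatorname{diag}(-1,1,1,1)$.
In an orthonormal frame, the matrix $\Lambda$ with rows $(N^a,X^a_1,X^a_2,X^a_3)$ thus satisfies $\Lambda\eta\Lambda^T=\eta$.
It follows that $\Lambda^T\eta\Lambda=\eta$, that is,
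\begin{equation}\label{frame}
\eta_{ab}X^a_iX^b_j=g_{ij},\qquad \eta_{ab}N^aX^b_i=0,\qquad \eta_{ab}N^aN^b=-1.
\end{equation}

Since $\nabla X^a$ is symmetric, there are functions $f^a$ on the universal cover $\tilde M$ with $\nabla f^a=X^a$.
By \eqref{frame}, the map $f=(f^a):\tilde M\to\R^{3,1}$ is an isometric immersion with future unit normal $\mathbf n=-(N^a)$.
Its second fundamental form is
\[
\eta(\nabla_i\mathbf n,\nabla_jf)=\eta_{ab}k_{il}X^a_lX^b_j=k_{ij}.
\]
The map $(f^1,f^2,f^3):\tilde M\to\R^3$ pulls the Euclidean metric back to $g+(df^0)^2$, which is complete because $g$ is.
This map is therefore a covering, and hence a diffeomorphism.
So $f$ embeds $\tilde M$ as an entire graph.

It remains to see that $\tilde M=M$ and that there is one end.
For large $r_0$, the region $\{r\ge r_0\}$ in any end is simply connected, so it has one lift for each sheet of $\tilde M\to M$.
The lifts of all these regions are pairwise disjoint, closed, noncompact subsets of $\tilde M\cong\R^3$ with compact boundary.
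Every such subset of $\R^3$ contains the complement of a ball, so there can be only one.
Thus there is one sheet and one end.
\end{proof}

\section{Witten's formula}\label{A:Witten}

We recall the standard argument \cite{Witten,PT,BartnikChrusciel,Lee}, so that the reader can check that it requires no further decay or regularity.

\begin{proof}[Proof of Theorem \ref{T:Witten}]
Let $D=\sigma_i\nabla_i$ and $\hat D=\sigma_i\hat\nabla_i=D+\frac12\Tr k$, and denote the right side of \eqref{Witten} by $Q(\psi)$.
In our notation the Lichnerowicz formula is $D^2=\nabla_i\nabla_i-\frac14R$.
Expanding the squares, we obtain for every $C^2$ spinor field
\begin{equation}\label{Lichnerowicz}
|\hat\nabla\psi|^2+\tfrac12\mu N+\tfrac12\langle J,X\rangle-|\hat D\psi|^2=\div W,
\end{equation}
where
\[
W_i=\langle\nabla_i\psi-\sigma_iD\psi,\psi\rangle+\tfrac12(k_{ij}-(\Tr k)g_{ij})X_j.
\]
Let $\psi_0$ be a $C^2$ spinor field which equals $\psi_\infty$ far out in the distinguished end and vanishes outside this end.
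For large $r$, and up to errors $O(r^{-1-2\tau})$, our choice of frame gives
\[
\nabla_j\psi_0=-\tfrac18(g_{jl,i}-g_{ji,l})\sigma_i\sigma_l\psi_\infty,\qquad
D\psi_0=-\tfrac14(g_{ij,i}-g_{ii,j})\sigma_j\psi_\infty.
\]
Moreover $\langle\nabla_i\psi_0,\psi_0\rangle=0$ there.
Integrating \eqref{Lichnerowicz}, we find for all compactly supported $\phi\in C^2$ that $Q(\phi)=\|\hat D\phi\|_{L^2}^2$ and
\begin{equation}\label{integrated}
Q(\psi_0+\phi)-\|\hat D(\psi_0+\phi)\|_{L^2}^2=4\pi\langle(E+P_i\sigma_i)\psi_\infty,\psi_\infty\rangle.
\end{equation}

Extend $r$ from the ends to a positive function on $M$, and let $H$ be the completion of the space of such $\phi$ in the norm $\|\nabla\phi\|_{L^2}+\|r^{-1}\phi\|_{L^2}$.
By \eqref{decay} we have $k=o(r^{-1})$ and $\mu,J=O(r^{-2})$, so $Q$ and $\hat D:H\to L^2$ are continuous on $H$.
By the DEC, $Q^{1/2}$ is a seminorm.
It is finite on $\psi_0$, since $\hat\nabla\psi_0\in L^2$ and $\mu,J\in L^1$.
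Hence both identities extend to $\phi\in H$, and it suffices to solve $\hat D\phi=-\hat D\psi_0$ in $H$.

For $\phi\in H$ and large $r_0$, Hardy's inequality for $|\phi|$ together with $k=o(r^{-1})$ gives
\[
\int_{\{r\ge r_0\}}r^{-2}|\phi|^2\le C\int_{\{r\ge r_0\}}|\hat\nabla\phi|^2.
\]
Thus $\|\phi\|_H\le C\|\hat\nabla\phi\|_{L^2}+C\|\phi\|_{L^2(K)}$ for a compact set $K$.
It also follows that a $\hat\nabla$-parallel element of $H$ vanishes for $r\ge r_0$, and hence everywhere.
By Rellich's theorem the last term can therefore be dropped, and the DEC yields
\begin{equation}\label{coercive}
\|\phi\|_H^2\le C\|\hat\nabla\phi\|_{L^2}^2\le CQ(\phi)=C\|\hat D\phi\|_{L^2}^2.
\end{equation}
In particular $\hat D:H\to L^2$ has closed range.

If $\zeta\in L^2$ is orthogonal to the range, then $(D-\frac12\Tr k)\zeta=0$ weakly, and $\zeta\in W^{1,2}_{loc}$ by elliptic regularity.
The data $(M,g,-k)$ also satisfy the DEC.
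Applying \eqref{coercive} for these data to $\chi\zeta$, with $\chi$ a compactly supported cutoff function, we get $\|\chi\zeta\|_H\le C\|d\chi\|_{L^\infty}\|\zeta\|_{L^2}$.
Letting $\chi\to1$ with $\|d\chi\|_{L^\infty}\to0$ shows that $\zeta=0$.
So $\hat D$ is onto, which completes the proof.
\end{proof}

\end{document}
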